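\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\mh}{\mathcal H}
\newcommand{\me}{\mathcal E}
\newcommand{\md}{\mathcal D}
\newcommand{\mt}{\mathcal T}
\newcommand{\ml}{\mathcal L}
\newcommand{\mr}{\mathcal R}
\newcommand{\lc}{\langle c\rangle}
\newcommand{\one}{\mathbf 1}

\title[Sharp hydrodynamic limit for ill-prepared data]{Sharp hydrodynamic limit of Vlasov-type equations with alignment and nonlocal forces for ill-prepared data}
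\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study weak solutions of a kinetic Cucker--Smale equation with damping, confinement and a Coulombian or Lipschitz interaction potential, when local alignment and velocity diffusion have strength $1/\e$. For initial data close to a local Maxwellian, Carrillo, Choi and Jung derived the isothermal Euler system with a relative entropy error $O(\sqrt\e)$. Shvydkoy and Tan recently obtained $O(\e)$ for alignment forces without potentials. We prove convergence for bounded data with Gaussian velocity tails that may be arbitrarily far from local equilibrium, and we describe the initial layer. If the data have a finite weighted Fisher information in space and the limiting velocity has a Lipschitz gradient, the relative entropy error is $O(\e^2)$, up to an explicit layer term. We also identify the viscous stress and deduce that this rate is optimal. The proof uses a renormalized entropy relative to a corrected Maxwellian.
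\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kinetic models of swarming describe a large group of agents by a probability density $f^\e(x,v,t)$ in position and velocity. When the agents adjust rapidly to their nearest neighbours and are subject to strong noise, the group is expected to move as a compressible fluid. This paper asks for which initial states that description is valid, and how accurate it is. For $\Omega=\T^d$ or $\R^d$, $d\ge1$, we consider
\begin{equation}\label{kin}
\pa_t f^\e+v\cdot\nabla_x f^\e+\nabla_v\cdot(F[f^\e]f^\e)=\frac1\e\nabla_v\cdot\big(\nabla_v f^\e+(v-u^\e)f^\e\big),\qquad (x,v)\in\Omega\times\R^d,
\end{equation}
with initial data $f_0^\e$. Here $\rho_f=\int f\,dv$, $\rho_fu_f=\int vf\,dv$, $(\rho^\e,u^\e)=(\rho_{f^\e},u_{f^\e})$, and
\[
F[f]=-\lambda(\nabla V+\nabla W\star\rho_f)+\alpha\,\phi\star(\rho_fu_f)-a_fv,\qquad a_f:=\gamma+\alpha\,\phi\star\rho_f .
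\]
The constants $\gamma,\lambda,\alpha\ge0$ measure damping, potential forces and nonlocal alignment. The functions $V$, $W$ and $\phi$ are the confinement potential, the interaction potential and the communication weight.

\subsection{Formal derivation, initial layer and viscous correction}
Let $\mu(y)=(2\pi)^{-d/2}e^{-|y|^2/2}$. The right hand side of \eqref{kin} drives $f^\e$ towards a local Maxwellian $M=\rho\,\mu(v-u)$. Closing the moment equations with this ansatz gives
\begin{equation}\label{euler}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\rho=-\lambda\rho(\nabla V+\nabla W\star\rho)+\alpha\rho\,\phi\star(\rho u)-a\rho u,
\end{aligned}
\end{equation}
where $a=\gamma+\alpha\phi\star\rho$. Throughout the paper we write
\[
\tau=\frac t\e,\qquad c=v-u(x,t),\qquad Q=c\otimes c-\I,\qquad B=\frac12(\nabla u+\nabla u^{T})+a\I .
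\]
Two corrections to $M$ are expected. First, for $t=O(\e)$ the velocity profile at each point follows the Ornstein--Uhlenbeck semigroup $S_\tau$ generated by $h\mapsto\nabla_c\cdot(\nabla_ch+ch)$. Second, at later times the Chapman--Enskog expansion predicts $f^\e\simeq M\exp(-\frac\e2B:Q)$, and hence
\begin{equation}\label{stress}
\Pi^\e:=\int_{\R^d}\big((v-u^\e)\otimes(v-u^\e)-\I\big)f^\e\,dv\simeq-\e\rho B .
\end{equation}
The natural error is therefore $\e$ in $L^1$ and $\e^2$ in relative entropy.

The rigorous results for weak solutions rest on the relative entropy method \cite{Daf,Yau}. Berthelin and Vasseur \cite{BV} treated \eqref{kin} without forces, and Karper, Mellet and Trivisa \cite{KMT} included nonlocal alignment. Carrillo, Choi and Jung \cite{CCJ} considered the full model, with $W$ Coulombian or Lipschitz. Their Theorem 2.1 bounds the macroscopic relative entropy by $C\sqrt\e$. The resulting $L^1$ rates are $\e^{1/4}$ for the density and momentum and, by their Corollary 2.2, $\e^{1/8}$ for $f^\e$. The best rate we know of is due to Shvydkoy and Tan \cite{ST}. On the torus, without potentials but with possibly nonlinear alignment laws, they bound the entropy of $f^\e$ relative to $M$ by $C\e$, which gives $\e^{1/2}$ in $L^1$. All of these works require $f_0^\e$ to approach a local Maxwellian. See \cite{CK} for singular communication weights, \cite{CaKo} for nonlinear diffusion and \cite{CJ} for other scalings.

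Our purpose is to remove that requirement and to find the exact rate. For both classes of potentials in \cite{CCJ} we prove convergence for non-Maxwellian data. Under mild regularity assumptions we obtain
\[
\|\rho^\e-\rho\|_{L^1}+\|\rho^\e u^\e-\rho u\|_{L^1}\le C\e,\qquad \|f^\e-M\|_{L^1}\le C(\e+e^{-2t/\e}),\qquad 0\le t\le T.
\]
We also justify \eqref{stress} and prove matching lower bounds. As in \cite{KMT,ST}, we assume that $\nabla\log\rho$ is bounded. This condition does not appear in \cite[Theorem 2.1]{CCJ}. It holds for the periodic solutions constructed there, but on $\R^d$ our setting excludes quadratic confinement. The pressureless limit is not considered here.

The proof compares $f^\e$ with a function $g$ that contains both corrections. For the Boltzmann equation, expansions of this kind are classical for smooth solutions \cite{Caf,Lac}. Saint-Raymond \cite{SR} built correctors and a relaxation layer into the relative entropy in the incompressible regime, and renormalized relative entropies appear in \cite{ASR}. We borrow these general ideas. Three difficulties have to be resolved for \eqref{kin}.
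\begin{itemize}
\item Since $g$ is not Maxwellian, local alignment produces a term of size $1/\e$. We show that $\nabla_v\log(g/M)$ is sub-Gaussian under $g$, with a norm whose time integral is $O(\e)$. This needs no smoothness of the data.
\item Weak solutions have only two velocity moments, while the correctors generate cubic terms. We cut the correctors off at $|c|\sim\log(1/\e)$.
\item The Coulomb field is controlled only in $L^2$, so its product with $f^\e\nabla_v\log(g/M)$ is not controlled by the entropy. We switch the correctors off where $f^\e\gg1/\e$. By the maximum principle, this can happen only after they have become small.
\end{itemize}

We write $\iint$ for integrals over $\Omega\times\R^d$ and $\lc=(1+|c|^2)^{1/2}$. We set
\[
\mh(f|g)=f\log(f/g)-f+g\ge0,\qquad H(f|g)=\iint\mh(f|g).
\]
For $0<\theta<1$, $C^\theta$ is the space of bounded H\"older functions of $(x,t)$. By convention, $\theta=0$ means bounded and $\theta=1$ means bounded and Lipschitz. Constants $C$ do not depend on $\e$, which is always assumed small.

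Section \ref{sec2} states the results. Section \ref{sec3} constructs $g$. Section \ref{sec4} proves the upper bounds and Section \ref{sec5} the lower bounds. An approximation lemma for the initial data is proved in Appendix \ref{app}.

\section{Preliminaries and main results}\label{sec2}

\subsection{Free energy and notions of solution}
We assume that $\nabla V\in L^\infty$, that $\phi\in L^\infty$ is even and nonnegative, and that $W$ is even and of one of the following types.
\begin{itemize}
\item[(i)] Coulombian case: $W$ is the standard solution of $-\Delta W=\delta_0$ on $\R^d$, or of $-\Delta W=\delta_0-1$ on the unit torus. We put $\lambda_c=\lambda$.
\item[(ii)] Weakly regular case: $\nabla W\in L^\infty$. We put $\lambda_c=0$.
\end{itemize}
Define $A_f$ by $fA_f=\nabla_vf+(v-u_f)f$. The free energy and its dissipations are
\begin{gather*}
\mathcal F(f)=\iint f\Big(\log f+\frac{|v|^2}2+\lambda V+\frac\lambda2W\star\rho_f\Big),\qquad \md_1(f)=\iint f|A_f|^2,\\
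\md_2(f)=\frac12\iint\!\!\iint\phi(x-x')|v-v'|^2f(x,v)f(x',v'),\qquad \md_3(f)=\iint|v|^2f .
\end{gather*}

\begin{definition}\label{weak}
A curve of probability densities $f\in C([0,T];L^1)$ is an entropy solution of \eqref{kin} if:
\begin{itemize}
\item[(a)] $\sup_t\iint(|x|^2+|v|^2)f<\infty$ and $\|f(t)\|_{L^\infty}\le\|f(0)\|_{L^\infty}e^{d(1/\e+\gamma+\alpha\|\phi\|_{L^\infty})t}<\infty$;
\item[(b)] $\rho_f(|\nabla W|\star\rho_f)\in L^1(\Omega\times(0,T))$, and \eqref{kin} holds in the sense of distributions;
\item[(c)] $\mathcal F(f(0))<\infty$, and for $t\in[0,T]$
\begin{equation}\label{free}
\mathcal F(f(t))+\int_0^t\Big(\frac1\e\md_1+\alpha\md_2+\gamma\md_3\Big)ds\le\mathcal F(f(0))+d\int_0^t\!\int_\Omega a_f\rho_f\,dxds .
\end{equation}
\end{itemize}
\end{definition}

These are the bounds furnished by the construction in \cite[Section 5]{CCJ}. Our results apply to every solution satisfying them. By (a), $\rho_f$ is bounded in $L^1\cap L^{(d+2)/d}$, so the integrability in (b) is automatic except in the Coulombian case with $d\ge4$. It ensures that the momentum equation makes sense.

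\begin{definition}\label{strong}
A solution $(\rho,u)$ of \eqref{euler} with data $(\rho_0,u_0)$ is a strong solution on $[0,T]$ if $\rho(t)$ is a positive probability density with finite second moment, $u$ is bounded, and $\log\rho$ and $u$ are Lipschitz on $\Omega\times[0,T]$.
\end{definition}

For such a solution $\rho\le C$, $\rho_0/C\le\rho\le C\rho_0$, and $a$ is Lipschitz. On $\T^d$, with smooth $V$ and $\phi$, \cite[Theorem 6.1]{CCJ} gives a local strong solution for $(\log\rho_0,u_0)\in H^s$ with $s>d/2+1$. Its gradient $\nabla u$ is Lipschitz if $s>d/2+2$.

\subsection{Main results}
Fix $0<\kappa\le1/4$ and $K\ge2^{d/2}$. We call $p(x,y)$ a \emph{profile} if, for a.e. $x$,
\begin{equation}\label{profile}
0\le p\le K,\qquad\int p\,dy=1,\qquad\int yp\,dy=0,\qquad\int e^{\kappa|y|^2}p\,dy\le K .
\end{equation}
In particular $\mu$ is a profile. The weighted spatial Fisher information of $p$ is
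\[
J(p)=4\iint\rho_0\,e^{\kappa|y|^2}|\nabla_x\sqrt p|^2\,dxdy\in[0,\infty].
\]
The macroscopic error is measured by the functional of \cite{CCJ}:
\[
\me^\e=\int_\Omega\Big(\frac12\rho^\e|u^\e-u|^2+\mh(\rho^\e|\rho)\Big)dx+P^\e,\qquad P^\e=\frac{\lambda_c}2\int_\Omega|\nabla W\star(\rho^\e-\rho)|^2dx .
\]
Our assumptions on the data are as follows.
\begin{itemize}
\item[\bf(H1)] The reference datum is $f_0(x,v)=\rho_0(x)h_0(x,v-u_0(x))$, where $h_0$ is a profile.
\item[\bf(H2)] $\sup_\e\|f_0^\e\|_{L^\infty}<\infty$, and $\delta_\e:=H(f_0^\e|f_0)+P^\e(0)$ is finite.
\end{itemize}
The main example is $f_0^\e=f_0$, for which $\delta_\e=0$. There is no smallness condition, since $\kappa$ may be arbitrarily small and $K$ arbitrarily large.

\begin{theorem}\label{main}
Let $W$ be Coulombian or weakly regular. Let $f^\e$ be entropy solutions of \eqref{kin}, and let $(\rho,u)$ be a strong solution of \eqref{euler} on $[0,T]$ with $\nabla u\in C^\theta$ for some $\theta\in[0,1]$. Assume {\bf(H1)}--{\bf(H2)}. Then there are numbers $\eta_\e\to0$, depending only on $f_0,\kappa,K$, such that for small $\e$ and all $t\in[0,T]$
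\begin{align}
\me^\e(t)+\big\|f^\e(t)-\rho(x,t)\,(S_{t/\e}h_0)(x,v-u(x,t))\big\|_{L^1}^2&\le C(\delta_\e+\e^{1+\theta}+\eta_\e),\label{m1}\\
H(f^\e(t)|M(t))&\le C(\delta_\e+\e^{1+\theta}+\eta_\e+e^{-4t/\e}).\label{m2}
\end{align}
If $J(h_0)<\infty$, then $\eta_\e\le C(1+J(h_0))\e^2$. If $h_0=\mu$, then $\eta_\e=0$ and the uniform $L^\infty$ bound in {\bf(H2)} is not needed.
\end{theorem}

\begin{remark}
The choice $\theta=0$ is allowed for every strong solution. The well-prepared case is $h_0=\mu$. The two time-integrated dissipation terms in \cite[Theorem 2.1]{CCJ} are at most $C\int_0^t\me^\e ds$, so they also obey \eqref{m1}.
\end{remark}

\begin{remark}
On $\T^d$, {\bf(H1)} holds for every measurable $0\le f_0\le Ce^{-|v|^2/C}$ with moments $(\rho_0,\rho_0u_0)$. For small $\kappa$, $J(h_0)$ is finite for local Maxwellians with any positive Lipschitz temperature. It is also finite if $f_0\in C_c^2(\T^d\times\R^d)$, because $\sqrt{f_0}$ is then Lipschitz.
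\end{remark}

\begin{corollary}\label{cor}
In Theorem \ref{main}, suppose that $\theta=1$, $J(h_0)<\infty$ and $\delta_\e=O(\e^2)$. Then, on $[0,T]$, we have $\me^\e\le C\e^2$, $\|f^\e-M\|_{L^1}\le C(\e+e^{-2t/\e})$, and
\[
\|\rho^\e-\rho\|_{L^1}+\|\rho^\e u^\e-\rho u\|_{L^1}+\|\rho^\e u^\e\otimes u^\e-\rho u\otimes u\|_{L^1}\le C\e .
\]
\end{corollary}

\begin{proof}
Use the Pinsker and Cauchy--Schwarz inequalities, together with the identities, for $w=u^\e-u$,
\begin{equation}\label{conv}
\begin{aligned}
\rho^\e u^\e-\rho u&=\rho^\e w+(\rho^\e-\rho)u,\\
\rho^\e u^\e\otimes u^\e-\rho u\otimes u&=\rho^\e w\otimes w+\rho^\e w\otimes u+u\otimes\rho^\e w+(\rho^\e-\rho)u\otimes u .
\end{aligned}
\end{equation}
\end{proof}

\begin{theorem}\label{sharp}
Under the assumptions of Corollary \ref{cor}, let $0<t_1<t_2\le T$. Then
\begin{equation}\label{visc}
\|\e^{-1}\Pi^\e+\rho B\|_{L^2(t_1,t_2;L^1(\Omega))}\le C\sqrt\e .
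\end{equation}
If $\nabla\cdot(\rho B)\not\equiv0$ on $\Omega\times(t_1,t_2)$, then for small $\e$
\[
\int_{t_1}^{t_2}\big(\|\rho^\e-\rho\|_{L^1}+\|\rho^\e u^\e-\rho u\|_{L^1}\big)dt\ge\frac\e C,\qquad
\int_{t_1}^{t_2}\|f^\e-M\|_{L^1}dt\ge\frac\e C,\qquad\int_{t_1}^{t_2}\me^\e dt\ge\frac{\e^2}C .
\]
\end{theorem}

\begin{remark}
The condition on $B$ holds near $t=0$ for any smooth periodic solution with $\rho_0=1$ and nonconstant $u_0$. Indeed, $\int u_0\cdot(\nabla\cdot B)\,dx=-\frac14\int|\nabla u_0+\nabla u_0^T|^2dx<0$ at $t=0$. The exponent in $e^{-4t/\e}$ is also optimal: without forces, the spatially homogeneous Gaussian of temperature $1+e^{-2t/\e}$ solves \eqref{kin} on $\T^d$.
\end{remark}

\subsection{Elementary entropy inequalities}
Young's inequality reads
\begin{equation}\label{young0}
fz\le\mh(f|g)+g(e^z-1).
\end{equation}
Applied to $\pm\nu z$ with $0<\nu\le1$, it gives
\begin{equation}\label{young}
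|(f-g)z|\le\nu^{-1}\mh(f|g)+gz^2e^{\nu|z|}.
\end{equation}
If $z=\log(g_1/g_2)$, then $\mh(f|g_2)=\mh(f|g_1)+\mh(g_1|g_2)+(f-g_1)z$ and $\mh(g_1|g_2)\le(g_1+g_2)z^2$. Hence
\begin{equation}\label{change}
\mh(f|g_2)\le(1+\nu^{-1})\mh(f|g_1)+2(g_1+g_2)z^2e^{\nu|z|}.
\end{equation}
Whenever we use these inequalities, $\nu$ is a sufficiently small constant independent of $\e$. The next lemma is standard; compare \cite{BG}.

\begin{lemma}\label{subg}
Let $f,g$ be probability densities on $\R^d$. Let $Z$ be a vector field with $\int ge^{\kappa'|Z|^2}\le K'$, and put $\bar Z=\int gZ$. Then, with $C=C(\kappa',K')$,
\[
\int ge^{k\cdot(Z-\bar Z)}\le e^{C|k|^2}\quad(k\in\R^d),\qquad\Big|\int fZ-\bar Z\Big|^2\le4C\int f\log\frac fg .
\]
\end{lemma}

\begin{proof}
The first bound follows from Taylor's formula if $|k|\le1$, and from $k\cdot Z\le\kappa'|Z|^2+|k|^2/(4\kappa')$ if $|k|\ge1$. For the second, integrate \eqref{young0} with $z=k\cdot(Z-\bar Z)-C|k|^2$ and optimize in $k$.
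\end{proof}

\section{Initial layer and corrected Maxwellian}\label{sec3}

A profile $p$ is called \emph{$\e$-regular} if
\[
p\ge\e^2\mu\qquad\text{and}\qquad|\nabla_xp|\le p/\e .
\]
In Sections \ref{sec3} and \ref{sec4} we work with such a profile, and all constants depend on it only through $\kappa$ and $K$. Set
\[
R=\log\frac1\e,\qquad\omega=\tau^{-1/2}e^{-\tau/2},\qquad\varpi=\omega+\e .
\]
Note that $e^{-\tau}\le C\omega$, $\varpi/\e\ge1$, and
\begin{equation}\label{integrable}
\int_0^T\frac\varpi\e\,dt\le\sqrt{2\pi}+T .
\end{equation}

\subsection{Estimates for the layer}
Let $h=S_\tau p$, regarded as a function of $(x,c,\tau)$, and put
\[
\ell=\log\frac h\mu,\qquad\xi=\nabla_c\ell,\qquad\zeta=\nabla_x\ell,\qquad\ml=\Delta_c-c\cdot\nabla_c,\qquad j(x)^2=\int e^{\kappa|y|^2}\frac{|\nabla_xp|^2}p\,dy .
\]
Then $\pa_\tau\ell=\ml\ell+|\xi|^2$.

\begin{lemma}\label{OU}
There is $\kappa_1>0$ such that the following hold for $\tau>0$.
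\begin{itemize}
\item[(i)] $\e^2\mu\le h\le C$ and $\int h\exp\big(\kappa_1|c|^2+\kappa_1|\xi|^2/\omega^2\big)dc\le C$.
\item[(ii)] If $\tau\le1$, then $|\ell|+\tau|\xi|^2\le C(R+\lc^2)$. If $\tau\ge1$, then
\[
|\ell|\le Ce^{-2\tau}\lc^2,\qquad|\xi|\le Ce^{-\tau}\lc,\qquad|\pa_\tau\ell|\le Ce^{-\tau}\lc^2 .
\]
\item[(iii)] $|\zeta|\le C\e^{-1}e^{-\tau}\lc$ and $\int h|\zeta|^2e^{\kappa_1|c|^2}dc\le Ce^{-2\tau}j^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $x$ and let $s=1-e^{-2\tau}$. Let $Y,Z$ be independent with densities $p(x,\cdot)$ and $\mu$. Then $h$ is the density of $e^{-\tau}Y+\sqrt sZ$, a vector whose squared length is at most $|Y|^2+|Z|^2$. Write $\E_c$ for expectation conditional on this vector being $c$. Differentiating the Gaussian kernel gives Tweedie's formula $\nabla_c\log h=-s^{-1/2}\E_cZ$; see \cite{Efr}. Thus
\begin{equation}\label{tweedie}
\xi=\E_c\Big[e^{-\tau}Y-\frac{e^{-2\tau}}{\sqrt s}Z\Big]=\frac{e^{-\tau}}s\big(\E_cY-e^{-\tau}c\big),\qquad\zeta=\E_c\big[\nabla_x\log p(x,Y)\big].
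\end{equation}

(i) We have $S_\tau\mu=\mu$ and $h\le\min\{Ke^{d\tau},(2\pi s)^{-d/2}\}$. By \eqref{tweedie}, $|c|^2+|\xi|^2/\omega^2\le C\E_c[|Y|^2+|Z|^2]$. Jensen's inequality and \eqref{profile} give the integral bound.

(ii) Let $\tau\le1$. The bound on $\ell$ follows from (i). Since $e^{-\tau}Y$ has density at most $Ke^d$,
\[
\E_ce^{|Z|^2/4}\le C/h(c)\le C\e^{-2}e^{|c|^2/2}.
\]
Hence $\E_c|Z|^2\le C(R+\lc^2)$, which bounds $\xi=c-s^{-1/2}\E_cZ$.

Let $\tau\ge1$, and let $\mu_s$ be the centered Gaussian of covariance $s\I$. Then
\begin{equation}\label{mehler}
h=\mu_s\mathcal N,\qquad\mathcal N=\int pe^\Theta dy,\qquad\Theta=\frac1s\Big(e^{-\tau}c\cdot y-\frac12e^{-2\tau}|y|^2\Big).
\end{equation}
As $p$ is centered, Jensen's inequality and Lemma \ref{subg} give $-Ce^{-2\tau}\le\log\mathcal N\le Ce^{-2\tau}|c|^2$. Also $|\log(\mu_s/\mu)|\le Ce^{-2\tau}\lc^2$, and the bound on $\ell$ follows. Next, $\E_ce^{\kappa|Y|^2}\le C/h(c)\le e^{C\lc^2}$, so $\E_c|Y|^2\le C\lc^2$. This bounds $\xi$ by \eqref{tweedie}. Finally,
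\[
\nabla_c\cdot\E_cY=s^{-1}e^{-\tau}\big(\E_c|Y|^2-|\E_cY|^2\big),
\]
so $|\nabla_c\cdot\xi|\le Ce^{-2\tau}\lc^2$. We conclude with $\pa_\tau\ell=\nabla_c\cdot\xi-c\cdot\xi+|\xi|^2$.

(iii) By \eqref{tweedie} and Jensen's inequality, $|\zeta|\le1/\e$ and $\int h|\zeta|^2e^{\kappa|c|^2}dc\le Cj^2$. With $\kappa_1\le\kappa/2$, this proves both claims on the region $e^{-\tau}\lc\ge e^{-1}$. On its complement we have $\tau>1$, $\mathcal N\ge1/C$ and $|e^\Theta-1|\le Ce^{-\tau}\lc\langle y\rangle^2e^{|y|}$. Since $\int\nabla_xp\,dy=0$, the Cauchy--Schwarz inequality yields there
\[
|\zeta|=\mathcal N^{-1}\Big|\int\nabla_xp\,(e^\Theta-1)\,dy\Big|\le Ce^{-\tau}\lc\,j .
\]
Both claims now follow from (i) and $j\le\sqrt K/\e$.
\end{proof}

\subsection{The corrected Maxwellian}
If $\theta=1$, let $\tilde B=B$. Otherwise, extend $B$ in time and let $\tilde B$ be its mollification in $(x,t)$ at scale $\sqrt\e$. In both cases
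\begin{equation}\label{Bt}
|\tilde B|\le C,\qquad|B-\tilde B|\le C\e^{\theta/2},\qquad|\nabla_{x,t}\tilde B|\le C\e^{(\theta-1)/2}.
\end{equation}
Let $\chi=\chi_1(c/R)$, where $0\le\chi_1\le1$ is smooth, equals $1$ on the unit ball and vanishes outside the ball of radius $2$. Define
\[
\vp_0=\chi\ell,\qquad\vp_1=-\frac12\chi\,\tilde B:Q,\qquad\vp=\vp_0+\e\vp_1,\qquad g=Me^\vp,\qquad\bar g=\rho h=Me^\ell .
\]
On these functions, $\nabla$ denotes the velocity gradient.

We collect the direct consequences of Lemma \ref{OU}. On the shell $R\le|c|\le2R$,
\begin{equation}\label{shell}
|\ell|\le Ce^{-\tau}R^2,\qquad|\xi|+|\nabla\vp_0|\le C\omega R .
\end{equation}
Everywhere,
\begin{equation}\label{pointwise}
|\nabla\vp_1|\le C\lc,\qquad|\nabla\vp|\le C\varpi R,\qquad|\log(g/\bar g)|\le C\lc^2(\e+\one_{|c|>R}).
\end{equation}
Since $g=\rho h^\chi\mu^{1-\chi}e^{\e\vp_1}$ and $\e R^2\le1$, we have $g\le C\rho(h+\mu)\le C$, and $g\le C\bar g$ for $|c|\le R$. Use Lemma \ref{OU}(i) for $|c|\le R$ and \eqref{shell} for $|c|>R$. After decreasing $\kappa_1$, we get
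\begin{equation}\label{gauss}
\int g\,e^{\kappa_1(|c|^2+|\nabla\vp_0|^2/\omega^2)}dv\le C\rho,\qquad\int_{|c|>R}(g+\bar g)e^{\kappa_1|c|^2}dv\le C\e^2\rho .
\end{equation}
The second bound holds because $e^{-\kappa_1R^2}\le C\e^2$.

\begin{lemma}\label{coercive}
Let $f$ be a probability density on $\Omega\times\R^d$, and put $H=H(f|g)$ and $w=u_f-u$. Then
\begin{gather}
C^{-1}(H+\e^2)\le H(f|\bar g)+\e^2\le C(H+\e^2),\qquad\iint f\lc^2\le C(1+H),\label{equiv}\\
\int_\Omega\Big(\mh(\rho_f|\rho)+\rho_f|w|^2+\frac1{\varpi^2\rho_f}\Big|\int f\nabla\vp\,dv\Big|^2\Big)dx\le C(H+\e^2).\label{macro}
\end{gather}
Apart from the term containing $\nabla\vp$, these bounds also hold at $t=0$.
\end{lemma}

\begin{proof}
The comparison in \eqref{equiv} follows from \eqref{change}, \eqref{pointwise} and \eqref{gauss}. The moment bound follows from \eqref{young0} with $z=\kappa_1|c|^2$.

Expanding $e^{\e\vp_1}$ on $|c|\le R$ and using \eqref{gauss}, we find
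\[
\rho_g=\rho(1+O(\e)),\qquad\int gc\,dv=\rho\int h\Big(1-\frac\e2\tilde B:Q\Big)c\,dc+O(\e^2\rho).
\]
The first moments of $h$ vanish. Its third moments equal $e^{-3\tau}$ times those of $p$. Moreover $\nabla g=g(\nabla\vp-c)$. Therefore
\begin{equation}\label{mean}
\Big|\int g\nabla\vp\,dv\Big|=\Big|\int gc\,dv\Big|\le C\e(e^{-\tau}+\e)\rho .
\end{equation}
With $\hat f=f/\rho_f$ and $\hat g=g/\rho_g$, we have
\[
\int\mh(f|g)\,dv=\mh(\rho_f|\rho_g)+\rho_f\int\hat f\log(\hat f/\hat g)\,dv .
\]
By \eqref{change}, $\mh(\rho_f|\rho)\le C\mh(\rho_f|\rho_g)+C\e^2\rho$. Now apply Lemma \ref{subg} to $\hat f,\hat g$, first with $Z=c$ and then with $Z=\nabla\vp/\varpi$. Its hypothesis holds by \eqref{gauss}, and $|\bar Z|\le C\e$ by \eqref{mean}. Multiplying by $\rho_f$ and integrating in $x$ gives \eqref{macro}.
\end{proof}

\section{Hydrodynamic limit to the isothermal Euler equations}\label{sec4}

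In this section we write $f=f^\e$, $A=A_f$, $P=P^\e$, $w=u^\e-u$, $\sigma=\rho^\e-\rho$ and $\Phi=W\star\sigma$. Note that $\int fA\,dv=0$ and
\begin{equation}\label{gradf}
\nabla_vf=f(A-c+w).
\end{equation}
We split the force as $F[f]=F^r[f]-\lambda_c\nabla W\star\rho_f$ and set $G=F^r[f]-F^r[M]$. Then
\begin{equation}\label{G}
F[f]-F[M]=G-\lambda_c\nabla\Phi,\qquad|G|\le C\|\sigma\|_{L^1}\lc+C\|\rho^\e w\|_{L^1}.
\end{equation}
Let $\mt=\pa_t+v\cdot\nabla_x+F[M]\cdot\nabla_v$. From \eqref{euler} we obtain $\mt\log\rho=c\cdot\nabla\log\rho-\nabla\cdot u$ and
\begin{equation}\label{TM}
b:=\mt c=\nabla\log\rho-ac-(c\cdot\nabla)u,\qquad|b|\le C\lc,\qquad\mt\log M=B:Q+da .
\end{equation}

\subsection{Relative entropy inequality}
We start with the entropy relative to $M$. Computations of this type appear in \cite[Appendix A]{CCJ} and \cite{ST}. The treatment of $P$ follows \cite{Bre,CCJ}.

\begin{lemma}\label{base}
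For $t\in[0,T]$,
\[
\big[H(f|M)+P\big]_0^t+\frac1\e\int_0^t\!\iint f|A|^2\le\int_0^t\Big(-\iint fB:Q+\iint fG\cdot(A+w)+CP\Big)ds .
\]
\end{lemma}

\begin{proof}
By Definition \ref{weak}(a)--(b) and a cutoff argument, the mass and momentum equations hold. They may be tested with Lipschitz functions and with bounded Lipschitz vector fields, respectively. Thus \eqref{free} can be written as
\[
\Big[\iint f\Big(\log f+\frac{|v|^2}2+\frac{\lambda_c}2W\star\rho^\e\Big)\Big]_0^t+\frac1\e\int_0^t\!\iint f|A|^2\le\int_0^t\!\iint f\big(v\cdot F^r[f]+da_f\big).
\]
The function $\psi=\log M+|v|^2/2$ is affine in $v$, with $\nabla_v\psi=u$. By \eqref{G} and \eqref{TM},
\[
\frac d{dt}\iint f\psi=\iint f\big(B:Q+da+v\cdot F[M]+u\cdot(G-\lambda_c\nabla\Phi)\big).
\]
The two continuity equations give
\[
\frac d{dt}\int_\Omega\Big(\frac12\rho-\rho^\e\Big)W\star\rho\,dx=-\int_\Omega\big(\rho^\e u^\e\cdot\nabla W\star\rho+\rho u\cdot\nabla\Phi\big)dx .
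\]
Subtract the second relation from the first, and add $\lambda_c$ times the third. Since $P=\frac{\lambda_c}2\int\sigma\Phi\,dx$, we obtain the stated left hand side. The integrand on the right is
\[
-\iint fB:Q+\iint f\big(c\cdot G+d(a_f-a)\big)+\lambda_c\int_\Omega\sigma u\cdot\nabla\Phi\,dx .
\]
The middle term equals $\iint fG\cdot(A+w)$, by \eqref{gradf} and $\nabla_v\cdot G=-d(a_f-a)$. In the Coulombian case $\sigma=-\Delta\Phi$, so for every bounded Lipschitz field $\Psi$
\begin{equation}\label{maxwell}
\int_\Omega\sigma\Psi\cdot\nabla\Phi\,dx=\int_\Omega\nabla\Psi:\Big(\nabla\Phi\otimes\nabla\Phi-\frac12|\nabla\Phi|^2\I\Big)dx .
\end{equation}
To justify this identity, mollify $\sigma$. The right side converges because $\nabla\Phi\in L^2$. The left side is a quadratic form in $\sigma$ with kernel $\frac12(\Psi(x)-\Psi(x'))\cdot\nabla W(x-x')$. The mollifications of this kernel are bounded by $C(1+|\nabla W(x-x')|)$, so the left side converges for a.e. $t$ by Definition \ref{weak}(b). Taking $\Psi=u$ finishes the proof.
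\end{proof}

Next we renormalize. Let $N=1/\e$. By rescaling a fixed function, choose a smooth $\beta$ with
\[
\beta(z)=z\ \ (z\le N),\qquad\beta'(z)=0\ \ (z\ge2N),\qquad0\le\beta'\le1,\qquad|z\beta''(z)|\le C .
\]

\begin{lemma}\label{chain}
On every interval $[t_0,T]$ with $t_0>0$,
\[
\frac d{dt}\iint\beta(f)\vp=\iint\Big(\beta(f)\big(\mt\vp+(G-\lambda_c\nabla\Phi)\cdot\nabla\vp\big)+da_f\big(f\beta'(f)-\beta(f)\big)\vp-\frac1\e fA\cdot\nabla_v\big(\beta'(f)\vp\big)\Big).
\]
\end{lemma}

\begin{proof}
This is the usual chain rule for kinetic Fokker--Planck equations; compare \cite{Deg}. Here $\e$ is fixed. Since $f$ is bounded and has finite energy and dissipation, $\nabla_vf\in L^2$. Moreover
\[
(\pa_t+v\cdot\nabla_x)f=\nabla_v\cdot\mathcal J,\qquad\mathcal J=\e^{-1}fA-F[f]f\in L^2_{loc}.
\]
Mollify first in $x$, which commutes with the transport operator, and then in $v$. For a fixed mollification in $x$, the commutator with $v\cdot\nabla_x$ tends to zero in $L^2_{loc}$. Apply the classical chain rule and remove the two mollifications in reverse order. Since $\mathcal J$ and $\nabla_vf$ are approximated strongly in $L^2_{loc}$, we obtain
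\[
(\pa_t+v\cdot\nabla_x)\beta(f)=\nabla_v\cdot(\beta'(f)\mathcal J)-\beta''(f)\nabla_vf\cdot\mathcal J .
\]
For $t\ge t_0$, $\vp$ is bounded, Lipschitz and compactly supported in $v$. It is therefore an admissible test function; on $\R^d$ a cutoff in $x$ is removed by dominated convergence. Integrating the force term by parts with $\nabla_v\cdot F[f]=-da_f$ gives the result.
\end{proof}

From now on
\[
H=H(f|g),\qquad X=A-\nabla\vp,\qquad\md=\iint f|X|^2 .
\]
Our modulated functional is
\[
\mathcal K=H(f|M)+P-\iint\beta(f)\vp+\iint(g-M)=H+P+\iint(f-\beta(f))\vp .
\]
We also define the residual
\[
r=B:Q+\mt\vp-\frac1\e\big(\ml\vp+|\nabla\vp|^2\big).
\]

\begin{lemma}\label{identity}
For $0<t_0<t\le T$,
\[
\mathcal K(t)+\frac1\e\int_{t_0}^t\md\,ds\le\mathcal K(0)+o(1)+\int_{t_0}^t\Big(CP+\sum_{i=1}^5I_i\Big)ds,
\]
where $o(1)\to0$ as $t_0\to0$ with $\e$ fixed, and
\begin{align*}
I_1&=\frac1\e\iint fw\cdot\nabla\vp,\qquad I_2=-\iint(f-g)r,\\
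I_3&=\iint fG\cdot(X+w),\qquad I_4=\lambda_c\iint\beta(f)\nabla\Phi\cdot\nabla\vp,\\
I_5&=\iint\Big((f-\beta(f))(\mt\vp+G\cdot\nabla\vp)-da_f(f\beta'(f)-\beta(f))\vp\Big)\\
&\quad+\frac1\e\iint fA\cdot\Big((\beta'(f)-1)\nabla\vp+f\beta''(f)\vp\,(A-c+w)\Big).
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{TM},
\[
gr=\pa_tg+v\cdot\nabla_xg+\nabla_v\cdot\big(F[M]g-\e^{-1}g\nabla\vp\big),
\]
so $\frac d{dt}\iint g=\iint gr$. By \eqref{gradf}, $-\iint fA\cdot\nabla\vp=\iint f(\ml\vp+w\cdot\nabla\vp)$. Hence
\[
-\iint f|A|^2+\iint fA\cdot\nabla\vp=-\md+\iint f\big(\ml\vp+|\nabla\vp|^2+w\cdot\nabla\vp\big).
\]
Combine these identities with Lemma \ref{base} on $[0,t]$ and Lemma \ref{chain} on $[t_0,t]$.

It remains to check the contribution of $[0,t_0]$. The integrand on the right in Lemma \ref{base} is integrable in time. Also $\iint\beta(f)\vp$ and $\iint g$ are continuous at $t=0$. Indeed, $f\in C([0,T];L^1)$, $\vp$ is bounded, and $\vp(t)\to\vp(0)$ locally in measure because $S_\tau p\to p$ in $L^1_{loc}$ and $S_\tau p\ge\e^2\mu$.
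\end{proof}

\subsection{Stability of the corrected Maxwellian}

\begin{proposition}\label{stab}
Let $f^\e$ and $(\rho,u)$ be as in Theorem \ref{main}, and let $p$ be an $\e$-regular profile. Then
\[
\sup_{0\le t\le T}\big(H(f|\bar g)+P\big)+\frac1\e\int_0^T\md\,dt\le C\Big(H(f_0^\e|\bar g(0))+P(0)+\e^{1+\theta}+\e^2J(p)\Big).
\]
If $p=\mu$, no uniform bound on $\|f_0^\e\|_{L^\infty}$ is needed.
\end{proposition}

\begin{proof}
We estimate the terms in Lemma \ref{identity}.

\medskip
\noindent{\bf Estimate of $I_1$}: By the Cauchy--Schwarz inequality and \eqref{macro},
\[
I_1\le C\frac\varpi\e(H+\e^2).
\]

\noindent{\bf Estimate of $I_2$}: We have $\mt\vp_0=\e^{-1}\pa_\tau\vp_0+\chi v\cdot\zeta+b\cdot\nabla\vp_0$. Therefore
\[
r=(B-\tilde B):Q+r_1+r_2+\chi v\cdot\zeta+\e^{-1}r_0,
\]
where
\begin{gather*}
r_1=(b-2\nabla\vp_1)\cdot\nabla\vp_0,\qquad r_2=\tilde B:Q-\ml\vp_1+\e\mt\vp_1-\e|\nabla\vp_1|^2,\\
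r_0=\pa_\tau\vp_0-\ml\vp_0-|\nabla\vp_0|^2 .
\end{gather*}

\noindent$\diamond$ (The terms $(B-\tilde B):Q$ and $r_1$) Integration by parts in $v$ gives
\[
\int fQ\,dv=\int fA\otimes c\,dv+\rho^\e w\otimes w,\qquad\int gQ\,dv=\int g\nabla\vp\otimes c\,dv .
\]
Thus
\[
\int(f-g)Q\,dv=\int fX\otimes c\,dv+\rho^\e w\otimes w+\int(f-g)\nabla\vp\otimes c\,dv .
\]
By \eqref{Bt} and Lemma \ref{coercive}, the first two terms contribute at most
\[
C\e^{\theta/2}\md^{1/2}(1+H)^{1/2}+C(H+\e^2)\le\frac\md{4\e}+C(H+\e^{1+\theta}).
\]
We group the third term with $r_1$. The function $z=\e\varpi^{-1}\big(r_1+(B-\tilde B):(\nabla\vp\otimes c)\big)$ satisfies $|z|\le C\e(\lc^2+|\nabla\vp_0|^2/\omega^2)$. By \eqref{young} and \eqref{gauss}, these two terms contribute at most $C\frac\varpi\e(H+\e^2)$.

\smallskip
\noindent$\diamond$ (The term $r_2$) Since $\ml Q=-2Q$, we have $\ml\vp_1=\tilde B:Q$ for $|c|\le R$. With \eqref{Bt}, this gives
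\[
|r_2|\le C\lc^2\one_{|c|>R}+C\e^{(1+\theta)/2}\lc^3\one_{|c|\le2R}\le C\lc^2 .
\]
Apply \eqref{young} with $z=r_2$, using the first bound for $z^2$ and the second in the exponent. By \eqref{gauss}, the contribution is at most $C(H+\e^{1+\theta})$.

\smallskip
\noindent$\diamond$ (The term $\chi v\cdot\zeta$) Put $z=\e\omega^{-1}\chi v\cdot\zeta$. By Lemma \ref{OU}(iii), $|z|\le C\lc^2$. Use the integral bound of Lemma \ref{OU}(iii) for $|c|\le R$ and \eqref{gauss} for $|c|>R$. This gives
\[
\iint gz^2e^{\nu|z|}\le C\e^2\int_\Omega\rho j^2dx+C\e^2\le C\e^2(1+J(p)).
\]
By \eqref{young}, the contribution is at most $C\frac\omega\e(H+\e^2+\e^2J(p))$.

\smallskip
\noindent$\diamond$ (The term $\e^{-1}r_0$) The equation for $\ell$ gives $r_0=\chi(1-\chi)|\xi|^2+r_0'$, where
\[
r_0'=-2(1+\chi\ell)\nabla\chi\cdot\xi-\ell\,\ml\chi-\ell^2|\nabla\chi|^2 .
\]
Since $|\nabla\chi|\le C/R$ and $|\ml\chi|\le C$, \eqref{shell} yields $|r_0'|\le C\omega\lc^2\one_{|c|\ge R}$. By \eqref{young} with $z=r_0'/\omega$, this part contributes at most $C\frac\omega\e(H+\e^2)$.

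In the remaining part, the term containing $f$ has a favourable sign. With $g_0=\mu e^{\vp_0}$, we have $g\le C\rho_0g_0$ in the variables $(x,c,\tau)$, so
\[
-\frac1\e\iint(f-g)\chi(1-\chi)|\xi|^2\le\frac C\e\iint\rho_0g_0\chi(1-\chi)|\xi|^2\,dxdc=:\Lambda(t).
\]
For fixed $x$, we have $\frac d{d\tau}\int g_0\,dc=\int g_0r_0\,dc$. The Gaussian tail bounds give $\int g_0\,dc=1+O(\e^2)$ and $\int g_0|r_0'|\,dc\le C\omega\e^2$. Integrating in $\tau$, we find $\int_0^\infty\!\int g_0\chi(1-\chi)|\xi|^2dcd\tau\le C\e^2$. Hence $\int_0^T\Lambda\,dt\le C\e^2$.

Altogether,
\[
I_2\le\frac\md{4\e}+C\frac\varpi\e\big(H+\e^{1+\theta}+\e^2J(p)\big)+\Lambda .
\]

\noindent{\bf Estimate of $I_3$}: By Pinsker's inequality and \eqref{macro}, $\|\sigma\|_{L^1}^2\le C\min\{1,H+\e^2\}$. Then \eqref{G} and Lemma \ref{coercive} give
\begin{equation}\label{G2}
\iint f|G|^2\le C\|\sigma\|_{L^1}^2(1+H)+C\int_\Omega\rho^\e|w|^2dx\le C(H+\e^2).
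\end{equation}
Hence $I_3\le\md/(4\e)+C(H+\e^2)$.

\medskip
\noindent{\bf Estimate of $I_4$}: Since $g\le N$, either $\beta(f)=f$ or $g\le\beta(f)\le f$. Also $\beta(f)\le2N$. Therefore
\[
|\beta(f)-g|^2\le4N\mh(\beta(f)|g)\le4N\mh(f|g).
\]
The function $\nabla\vp$ is supported in $|c|\le2R$. By \eqref{pointwise} and \eqref{mean},
\[
\Big\|\int\beta(f)\nabla\vp\,dv\Big\|_{L^2(\Omega)}\le C\varpi R^{1+d/2}\sqrt{NH}+C\e\varpi\|\rho\|_{L^2}.
\]
As $R^{1+d/2}\sqrt N\le C/\e$, we obtain $I_4\le C\frac\varpi\e(P+H+\e^2)$.

\medskip
\noindent{\bf Estimate of $I_5$}: The integrand vanishes outside $\Sigma=\{f>N\}$. Since $g\le C\le e^{-2}N$,
\begin{equation}\label{bad}
\iint_\Sigma f\le H .
\end{equation}
Consider a time at which $\Sigma$ has positive measure. Definition \ref{weak}(a) and {\bf(H2)} give $1/\e\le Ce^{d\tau}$, that is, $e^{-\tau}\le C\e^{1/d}$. In particular $\tau\ge1$ and $e^{-\tau}R^2\le C\omega$. Put $\varsigma=C(e^{-\tau}+\e)R^2$, which tends to zero with $\e$, uniformly over such times. Lemma \ref{OU}(ii)--(iii) and \eqref{Bt} yield
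\begin{equation}\label{late}
|\vp|+|\nabla\vp|\le\varsigma,\qquad\varsigma^2R^2\le C\varpi,\qquad|\mt\vp|\le C\frac\varpi\e .
\end{equation}
For the last bound we used $|\mt\vp|\le C\e^{-1}e^{-\tau}R^2+C\sqrt\e R^3$. If $p=\mu$, then $\vp_0=0$ and \eqref{late} holds at all times with $\varsigma=C\e R^2$. This is the only step that uses the uniform bound on $f_0^\e$.

By \eqref{G2}--\eqref{late}, the first line of $I_5$ is at most $C\frac\varpi\e(H+\e^2)$. Since $|A|\le|X|+\varsigma$, for small $\e$ the second line is at most
\[
\frac{C\varsigma}\e\iint_\Sigma f(|X|+\varsigma)(|X|+R+|w|)\le\frac\md{4\e}+\frac{C\varsigma^2}\e\iint_\Sigma f(R^2+|w|^2)\le\frac\md{4\e}+C\frac\varpi\e(H+\e^2).
\]

\noindent{\bf Conclusion}: By \eqref{bad} and \eqref{late}, $|\mathcal K-H-P|\le H/2$ at all times. Insert the five estimates into Lemma \ref{identity} and let $t_0\to0$. We obtain
\[
\frac12(H+P)(t)+\frac1{4\e}\int_0^t\md\,ds\le2(H+P)(0)+C\big(\e^{1+\theta}+\e^2J(p)\big)+C\int_0^t\frac\varpi\e(H+P)\,ds .
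\]
For fixed $\e$, $H+P$ is bounded on $[0,T]$. Gr\"onwall's lemma, \eqref{integrable} and \eqref{equiv} complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
It remains to choose $p$. Let $\nu_0=\min\{2/d,2\kappa\}$, and define
\[
\mr(p)=\iint\rho_0h_0\Big(\frac{h_0}p\Big)^{\nu_0}dxdy-1\ge0,\qquad\eta_\e=\inf\big\{\mr(p)+\e^2J(p):\ p\text{ is an $\e$-regular profile}\big\}.
\]
The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{approx}
For every profile $h_0$, $\eta_\e\to0$ as $\e\to0$. Moreover $\eta_\e\le C(1+J(h_0))\e^2$.
\end{lemma}

Choose an $\e$-regular profile $p$ with $\mr(p)+\e^2J(p)\le\eta_\e+\e^2$. If $h_0=\mu$, take $p=\mu$. Inequality \eqref{young0} with $g=f_0$ and $z=\nu_0\log(f_0/\bar g(0))$ gives
\[
H(f_0^\e|\bar g(0))=H(f_0^\e|f_0)+\iint f_0^\e\log\frac{f_0}{\bar g(0)}\le(1+\nu_0^{-1})H(f_0^\e|f_0)+\nu_0^{-1}\mr(p).
\]
Hence Proposition \ref{stab} yields
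\begin{equation}\label{final}
\sup_{0\le t\le T}\big(H(f^\e|\bar g)+P\big)+\frac1\e\int_0^T\md\,dt\le C(\delta_\e+\e^{1+\theta}+\eta_\e).
\end{equation}
Together with Lemma \ref{coercive}, this bounds $\me^\e$.

The same computation with $f_0$ in place of $f_0^\e$ gives $H(f_0|\bar g(0))\le\nu_0^{-1}\mr(p)$. Since $S_\tau$ is an $L^1$ contraction and $\rho\le C\rho_0$, Pinsker's inequality implies $\|\rho S_\tau(p-h_0)\|_{L^1}^2\le C\mr(p)$. Combined with $\|f^\e-\bar g\|_{L^1}^2\le2H(f^\e|\bar g)$, this proves \eqref{m1}.

For $\tau\ge1$, apply \eqref{change} with $z=\ell$ and use $|\ell|\le Ce^{-2\tau}\lc^2$. This gives
\[
H(f^\e|M)\le CH(f^\e|\bar g)+Ce^{-4\tau}.
\]
For $\tau\le1$, the bound $h\le C$ gives $\ell\le C\lc^2$. By \eqref{equiv},
\[
H(f^\e|M)=H(f^\e|\bar g)+\iint f^\e\ell\le C\big(1+H(f^\e|\bar g)\big).
\]
These two bounds and \eqref{final} prove \eqref{m2}. \qed

\section{Viscous stress and optimality of the rate}\label{sec5}

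\begin{proof}[Proof of Theorem \ref{sharp}]
We keep the profile $p$ chosen above. Here $\tilde B=B$. On $[t_1,t_2]$ we have $H(f^\e|M)\le C\e^2$, so \eqref{young} with $z=\e\lc^2$ gives
\begin{equation}\label{weighted}
\iint|f^\e-M|\lc^2\le C\e .
\end{equation}
Integration by parts in $v$ shows that
\[
\Pi^\e=\int f^\e A\otimes c\,dv=\int f^\e X\otimes c\,dv+\int f^\e\nabla\vp_0\otimes c\,dv+\e\int f^\e\nabla\vp_1\otimes c\,dv .
\]
By \eqref{final}, $\int_0^T\md\,dt\le C\e^3$. The first term is therefore $O(\e^{3/2})$ in $L^2(t_1,t_2;L^1)$. The second is $O(e^{-t_1/\e})$ by Lemma \ref{OU}(ii). In the third, \eqref{weighted} allows us to replace $f^\e$ by $M$ with an error $O(\e^2)$. Since $\nabla\vp_1=-Bc$ for $|c|\le R$, we have $\int M\nabla\vp_1\otimes c\,dv=-\rho B+O(\e\rho)$. This proves \eqref{visc}.

Suppose now that $\nabla\cdot(\rho B)\not\equiv0$. Choose a field $\Psi\in C_c^\infty(\Omega\times(t_1,t_2))$ with $\int\!\int_\Omega\rho B:\nabla\Psi\,dxdt=1$, and put
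\[
\Xi^\e=\|\rho^\e-\rho\|_{L^1}+\|\rho^\e u^\e-\rho u\|_{L^1}.
\]
The pair $(\rho^\e,u^\e)$ satisfies the momentum equation in \eqref{euler} with the additional flux $\Pi^\e$. Subtract the equation for $(\rho,u)$ and test with $\Psi$.

By \eqref{conv}, the convective term is at most $C(\Xi^\e+\me^\e)$ at each time. The time derivative, pressure, damping, confinement and alignment terms are at most $C\Xi^\e$. For the interaction force, write
\[
\rho^\e\nabla W\star\rho^\e-\rho\nabla W\star\rho=\sigma\nabla W\star\rho+\rho\nabla W\star\sigma+\sigma\nabla W\star\sigma .
\]
The first two terms have $L^1$ norm at most $C\Xi^\e$, because $|\nabla W|\star\rho$ is bounded. The last contributes at most $C\me^\e$, by \eqref{maxwell} in case (i) and by Pinsker's inequality in case (ii). Since $\me^\e\le C\e^2$, we conclude that
\[
\e(1-C\sqrt\e)\le\Big|\int_{t_1}^{t_2}\!\!\int_\Omega\Pi^\e:\nabla\Psi\,dxdt\Big|\le C\int_{t_1}^{t_2}\Xi^\e dt+C\e^2 .
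\]
This is the first lower bound. The other two follow from the Cauchy--Schwarz inequality in time, from $(\Xi^\e)^2\le C\me^\e$, and from
\[
(\Xi^\e)^2\le C\|f^\e-M\|_{L^1}\iint|f^\e-M|\lc^2\le C\e\|f^\e-M\|_{L^1}.\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma \ref{approx}: Regularization of the initial profile}\label{app}

Let $k_l(z)=C_dl^{-d}e^{-|z|/l}$ be normalized to have integral one on $\R^d$. Functions on $\T^d$ are extended periodically. For $0<\vartheta<1$, put
\[
p_{l,\vartheta}=(1-\vartheta)\,k_l\star_xh_0+\vartheta\mu .
\]
This is a profile, and it satisfies $p_{l,\vartheta}\ge\vartheta\mu$ and $|\nabla_xp_{l,\vartheta}|\le p_{l,\vartheta}/l$. Thus it is $\e$-regular for $\e\le\min\{l,\sqrt\vartheta\}$, and $J(p_{l,\vartheta})\le K/l^2$.

\medskip
\noindent$\bullet$ (Step A: General profiles) By the above, $\limsup_{\e\to0}\eta_\e\le\mr(p_{l,\vartheta})$ for all $l$ and $\vartheta$. As $l\to0$, $p_{l,\vartheta}\to(1-\vartheta)h_0+\vartheta\mu$ a.e. Since $\nu_0\le2\kappa$,
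\[
h_0(h_0/p_{l,\vartheta})^{\nu_0}\le C_\vartheta h_0e^{\kappa|y|^2}.
\]
Dominated convergence gives $\lim_{l\to0}\mr(p_{l,\vartheta})\le(1-\vartheta)^{-\nu_0}-1$. Letting $\vartheta\to0$ shows that $\eta_\e\to0$.

\medskip
\noindent$\bullet$ (Step B: Finite Fisher information) Assume $J(h_0)<\infty$. Take $p=p_{\e,\e^2}$ and put $q=k_\e\star_xh_0$. Then
\[
1+\mr(p)\le(1-\e^2)^{-\nu_0}(1+\mr(q)),\qquad J(p)\le J(q).
\]
It suffices to show that $J(q)\le CJ(h_0)$ and $\mr(q)\le C\e^2J(h_0)$.

Fix $y$ with $h_0(\cdot,y)\not\equiv0$, and set $n=\sqrt{h_0(\cdot,y)}$ and $m=\sqrt{q(\cdot,y)}>0$. The Cauchy--Schwarz and Minkowski inequalities give
\[
|\nabla m|^2\le k_\e\star|\nabla n|^2,\qquad|m-n|^2(x)\le\int k_\e(z)|n(x-z)-n(x)|^2dz .
\]
Since $\rho_0(x+z)\le e^{C|z|}\rho_0(x)$, it follows for small $\e$ that
\begin{equation}\label{H1bound}
\int_\Omega\rho_0\big(|m-n|^2+\e^2|\nabla m|^2\big)dx\le C\e^2\int_\Omega\rho_0|\nabla n|^2dx .
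\end{equation}
In particular $J(q)\le CJ(h_0)$.

Both $h_0$ and $q$ have unit mass in $y$, so
\[
\mr(q)=\iint\rho_0\,q\,\Upsilon(h_0/q),\qquad\Upsilon(z)=z^{1+\nu_0}-1-(1+\nu_0)(z-1).
\]
As $\nu_0\le2/d$, we have $\Upsilon(z^2)\le C(|z-1|^2+|z-1|^{2+4/d})$ for $z\ge0$.

Divide $\Omega$ into equal cubes $U$ with side comparable to $\e$. Since $|\nabla\log m|\le1/(2\e)$, $m$ is comparable on $U$ to a constant $m_U$. Also $k_\e\ge\e^{-d}/C$ on $U-U$, so $\int_Un^2\le C|U|m_U^2$. Hence $\psi=(n-m)/m_U$ satisfies $\int_U\psi^2\le C|U|$. The Gagliardo--Nirenberg inequality on $U$ now gives
\[
\int_U|\psi|^{2+4/d}\le C\Big(\frac1{|U|}\int_U\psi^2\Big)^{2/d}\int_U\big(\psi^2+\e^2|\nabla\psi|^2\big)\le C\int_U\big(\psi^2+\e^2|\nabla\psi|^2\big).
\]
Therefore
\[
\int_Um^2\Upsilon(n^2/m^2)\,dx\le C\int_U\big(|n-m|^2+\e^2|\nabla(n-m)|^2\big)dx .
\]
The weight $\rho_0$ is comparable to a constant on each cube. Sum over the cubes with this weight, apply \eqref{H1bound}, and integrate in $y$. We obtain $\mr(q)\le C\e^2J(h_0)$. \qed

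\end{document}
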